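# Carries, Foulkes characters and Eulerian idempotents for every root system

Claude

*Autonomous unpublished manuscript*

**Abstract.** Diaconis and Fulman showed that the left eigenvectors of Holte's carries matrix form the Foulkes character table of the symmetric group, and that its right eigenvectors are the Eulerian idempotents. The direct generalization is known to fail in types $D$, $E$ and $F$. We prove a version for every irreducible root system, whose type $A$ case is their theorem. The chain consists of the carries in the computation of $a_1X_1+\dots+a_nX_n$, where the $a_i$ are the coefficients of the highest root. Its right eigenvectors come from a commutative algebra spanned by weighted descent classes. Its left eigenvectors come from sums of induced ribbon characters. We determine its Jordan form in every base.

## 1. Known results

Holte [Ho] showed that the carries in the base $b$ addition of $n$ random numbers form a Markov chain with eigenvalues $1,b^{-1},\dots,b^{1-n}$. Diaconis and Fulman [DF1] identified its left eigenvectors with the columns of the Foulkes character table of $\mathfrak S_n$, and its right eigenvectors with the Eulerian idempotents. Other proofs and refinements in type $A$ appear in [NT, Pa, M2, ZX].

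The strongest extensions to other groups that I know are the following.

* Diaconis and Fulman [DF2] proved the hyperoctahedral analogue, using balanced digits in odd bases.
* Nakano and Sadahiro [NS] found carries processes attached to the groups $G(r,1,n)$.
* Miller [M1, M2] defined Foulkes characters for all finite Coxeter and Shephard groups, and related them to Eulerian idempotents.

Two theorems limit this approach to the *coincidental* groups. For an irreducible finite Coxeter group, Miller's characters depend only on the dimension of the fixed space exactly in types $A$, $B$, $H_3$ and $I_2(m)$ [M1]. The sums of elements with a given number of descents span an algebra in exactly the same types (Brauner [Br]). So both halves of the theorem break down for $D_n$ ($n\ge4$), $F_4$, $E_6$, $E_7$ and $E_8$.

We remove this restriction for all Weyl groups by using affine descents. To my knowledge, Theorems A, B and C below are new outside type $A$.

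Several ingredients are borrowed. The weighted descent statistic and its distribution are due to Lam and Postnikov [LP]. Our shuffles $S_k$ are the coweight lattice version of Cellini's affine shuffles [C1, Fu], and the rule $S_kS_l=S_{kl}$ is the analogue of hers. For unweighted cyclic descent algebras in types $A$ and $B$, see [C2, Pe]. The link between carries and subsequences of a power series comes from the Veronese construction (see [BW, DF1]). Dirichlet characters occur as eigenfunctions of such operators in Gil and Robins [GR]. Permutation characters of Weyl groups on torsion points are studied as quasi-polynomials in [U].

## 2. Results

### Notation

Let $\Phi\subset V^*$ be an irreducible reduced crystallographic root system of rank $n$, with Weyl group $W$, simple roots $\alpha_1,\dots,\alpha_n$ and highest root $\theta=\sum_{i\ge1} a_i\alpha_i$. Put $\alpha_0=-\theta$, $a_0=1$ and $\Delta=\{0,\dots,n\}$, so that $\sum_{i\in\Delta}a_i\alpha_i=0$. The *marks* $a_i$ are as follows, with exponents denoting multiplicities.

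| $A_n$ | $B_n,C_n$ | $D_n$ | $G_2$ | $F_4$ | $E_6$ | $E_7$ | $E_8$ |
|---|---|---|---|---|---|---|---|
| $1^{n+1}$ | $1^2\,2^{n-1}$ | $1^4\,2^{n-3}$ | $1\,2\,3$ | $1\,2^2\,3\,4$ | $1^3\,2^3\,3$ | $1^2\,2^3\,3^2\,4$ | $1\,2^2\,3^2\,4^2\,5\,6$ |

Write
$$a(I)=\sum_{i\in I}a_i,\qquad h=a(\Delta),\qquad N=\operatorname{lcm}(a_i),\qquad m_d=\#\{i\in\Delta: d\mid a_i\}.$$
Let $Q\subset P\subset V$ be the coroot and coweight lattices, and let $f=[P:Q]$. Define
$$q(z)=\prod_{i\in\Delta}(1-z^{a_i}),\qquad \frac1{q(z)}=\sum_m L(m)z^m,$$
with $L(m)=0$ for $m<0$.

The Lam–Postnikov statistic and its Eulerian numbers are
$$\operatorname{cdes}(w)=a(\{i\in\Delta:w\alpha_i<0\}),\qquad \operatorname{Eul}(r)=\#\{w\in W:\operatorname{cdes}(w)=r\}.$$
Since $\sum a_iw\alpha_i=0$, we have $1\le\operatorname{cdes}(w)\le h-1$.

### The carries chain

Compute $a_1X_1+\dots+a_nX_n$ in base $b$, where the digits of the $X_i$ are independent and uniform. A carry $c$ and digits $x_1,\dots,x_n$ produce the next carry
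$$\lfloor (c+a_1x_1+\dots+a_nx_n)/b\rfloor .$$
The carries stay in $\{0,\dots,h-2\}$. We call $r=c+1\in\{1,\dots,h-1\}$ the *state*, and write $K_b$ for the transition matrix. In type $A_n$ this is Holte's matrix.

For a function $p$ on the positive integers, define the row vector $\hat p=(\hat p_1,\dots,\hat p_{h-1})$ by
$$\hat p_r=[z^r]\,q(z)\sum_{k\ge1}p(k)z^k=\sum_{I\subseteq\Delta,\ a(I)<r}(-1)^{|I|}\,p(r-a(I)).\tag{1}$$

Let $\mathcal X$ be the set of functions $k\mapsto k^j\chi(k)$, other than the constant $1$, where $\chi$ is a Dirichlet character modulo some $d\ge 1$ and $0\le j<m_d$. The character need not be primitive, and it vanishes at integers not prime to $d$. For $0\le j<m_4$ put
$$\xi_j(k)=k^j\,\mathbf 1[k\text{ odd}],\qquad \eta_j(k)=k^j\,\mathbf 1[k\equiv2 \bmod 4].$$
Then $\xi_j\in\mathcal X$. Note that $m_4=1,1,2$ for $F_4,E_7,E_8$, and $m_4=0$ otherwise.

### Right eigenvectors

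In the group algebra $\mathbb CW$ define
$$\mathbf d_r=\frac1f\sum_{\operatorname{cdes}(w)=r}w,\qquad S_k=\sum_{r=1}^{h-1}L(k-r)\,\mathbf d_r\quad(k\ge1).$$

**Theorem A.** *The following hold for every $\Phi$ and every base $b$.*

1. *The elements $\mathbf d_1,\dots,\mathbf d_{h-1}$ are a basis of a commutative algebra $\mathcal E\subset\mathbb CW$ with identity $\mathbf d_1$, and $S_kS_l=S_{kl}$. Multiplication by $b^{-n}S_b$ has matrix $K_b$ in this basis.*

2. *The element $b^{-n}S_b$ is a probability measure on $W$. For the random walk $w\mapsto wg^{-1}$, with $g$ drawn from this measure, $\operatorname{cdes}$ is a Markov chain with matrix $K_b$.*

3. *There are unique $e_p,\nu_j\in\mathcal E$ such that, for all $k\geq1$,*
$$S_k=\sum_{p\in\mathcal X}p(k)\,e_p+\sum_{0\le j<m_4}\eta_j(k)\,\nu_j.\tag{2}$$
*The $e_p$ are the primitive idempotents of $\mathcal E$, the $\nu_j$ are a basis of its radical, and*
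$$\mathcal E\cong\mathbb C^{\,h-1-2m_4}\times\big(\mathbb C[x]/(x^2)\big)^{m_4}.$$

4. *The eigenvalues of $K_b$ are $b^{-n}p(b)=\chi(b)\,b^{j-n}$ for $p\in\mathcal X$, with each $\xi_j$ counted twice. The coordinate vectors of the $e_p$ and $\nu_j$ are a basis of right eigenvectors. The vectors $\hat p$ and $\hat\eta_j$ are the dual basis of left eigenvectors. The only exception is that, when $b\equiv2\pmod 4$, each pair $e_{\xi_j},\nu_j$ spans a nilpotent Jordan block of size two.*

Thus $K_b$ fails to be diagonalizable exactly when $\Phi$ is $F_4$, $E_7$ or $E_8$ and $b\equiv 2\pmod 4$.

### Left eigenvectors

Fix $u\in V$ and an integer $M\ge1$. Put
$$W_u=\{w\in W:wu-u\in P\},\qquad G_u=(Q/MQ)\rtimes W_u.$$
Let $\pi_k^u$ be the permutation character of $G_u$ on the finite set
$$X_k^u=\{x\in V/MQ: kx\in u+P\}.$$
For $u\notin P$, define the **Foulkes characters** $\phi^u_r$ by
$$\sum_r\phi_r^u\,z^r=q(z)\sum_{k\ge1}\pi_k^u\,z^k.\tag{3}$$
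The classical case is $M=1$ and $W_u=\mathfrak S_n\subset\mathfrak S_{n+1}=W$; see Section 8.

The *column* of $g\in G_u$ is the vector $\phi^u(g)=(\phi^u_1(g),\dots,\phi^u_{h-1}(g))$. If $g$ has image $w\in W$, put $\ell(g)=n-\dim V^w$.

Call $(j,d,s)$ *admissible* if $0\le j<m_d$, $s\in\mathbb Z/d$ and $(j,s)\ne(0,0)$. For such a triple put
$$p_{j,d,s}(k)=k^j\,\mathbf 1[k\equiv s\bmod d].$$

**Theorem B.** *Let $u\in V\setminus P$.*

1. *Each $\phi_r^u$ is a genuine character of $G_u$, given by the sum (6) of induced ribbon characters. It vanishes unless $1\le r\le h-1$, and its degree is $M^n\operatorname{Eul}(r)$. The sum $\sum_r\phi_r^u$ is $[W:W_u]$ times the regular character.*

2. *For every $g\in G_u$ and every $b\equiv1\pmod N$,*
$$\phi^u(g)\,K_b=b^{-\ell(g)}\,\phi^u(g).$$
*If $M=1$, this holds for every $b$ prime to $N$.*

3. *Suppose $N\mid M$. Every nonzero column is a positive integer multiple of $\hat p_{j,d,s}$, for an admissible triple with $j=n-\ell(g)$. As $u$ and $g$ vary, every admissible triple occurs, and the columns span $\mathbb C^{h-1}$.*

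So (1) is a closed formula for the normalized columns. If $p(k)=k^j\chi(k)$ lies in $\mathcal X$, then $\hat p=\sum_s\chi(s)\,\hat p_{j,d,s}$. The left eigenvectors $\hat p$, which work in every base, are therefore Dirichlet sums of Foulkes columns.

The tables for different $u$ can be merged into one. Let $R=\mathbb Z\Phi$, take $M=\max(N,2)$, and put
$$\Gamma=(R/MR\times Q/MQ)\rtimes W.$$

**Theorem C.** *The characters $\Psi_1,\dots,\Psi_{h-1}$ of $\Gamma$ defined in (8) are linearly independent. For every base $b\geq 2$ with $b\equiv1\pmod N$ and every $t$, the columns $(\Psi_r(\gamma))_r$ with $\ell(\gamma)=t$ span exactly the left eigenspace of $K_b$ for the eigenvalue $b^{-t}$. These eigenspaces sum to $\mathbb C^{h-1}$.*

**Scope.** Some restriction on $b$ in Theorems B(2) and C is unavoidable. By Theorem A, the matrix $K_2$ for $E_8$ has eigenvalues $\pm\sqrt{-1}/256$, so no real table diagonalizes it. The characters above belong to subgroups and extensions of $W$; Section 7 treats $W$ itself. Non-crystallographic groups are not covered.

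## 3. Carries as a dilation

Let $\mathcal P$ be the span of the functions $k\mapsto L(k-r)$, $1\le r\le h-1$, on the positive integers. Equivalently, $p\in\mathcal P$ when $q(z)\sum_{k\ge1}p(k)z^k$ is a polynomial of degree less than $h$. The map $p\mapsto\hat p$ is an isomorphism $\mathcal P\to\mathbb C^{h-1}$, and
$$p(k)=\sum_r\hat p_r\,L(k-r).\tag{4}$$
Put $(T_bp)(k)=p(bk)$.

**Lemma 1.**

(a) *If $p\in\mathcal P$, then $T_bp\in\mathcal P$ and $\widehat{T_bp}=b^n\,\hat p\,K_b$.*

(b) *$\mathcal P$ is the span of the $p_{j,d,s}$ with $(j,d,s)$ admissible.*

(c) *The set $\mathcal B=\mathcal X\cup\{\eta_j:0\le j<m_4\}$ is a basis of $\mathcal P$.*

*Proof.* (a) The digits $x_1,\dots,x_n$ lead from state $r$ to state $r'$ exactly when $x_0=br'-r-\sum_{i\ge1}a_ix_i$ lies in $\{0,\dots,b-1\}$. Hence
$$b^nK_b(r,r')=[z^{br'-r}]\;q(z^b)/q(z).$$
Write $\sum_k p(k)z^k=F(z)/q(z^b)$, where
$$F(z)=\Big(\sum_r\hat p_rz^r\Big)\frac{q(z^b)}{q(z)}.$$
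This is a polynomial with exponents between $1$ and $bh-1$. Keeping the powers of $z$ divisible by $b$ gives
$$q(z)\sum_{k\ge1}p(bk)z^k=\sum_{r'=1}^{h-1}z^{r'}\sum_r\hat p_r\,b^nK_b(r,r').$$

(b) A root of unity $\zeta$ of order $d$ is a zero of $q$ of multiplicity $m_d$. By partial fractions, the coefficient sequences of the series $F/q$ with $\deg F<h$ are the linear combinations of the $k^j\zeta^k$ with $j<m_d$. The condition $F(0)=0$ says that the sequence vanishes at $k=0$.

So $\mathcal P$ is spanned by the $k^j\zeta^k$ with $1\le j<m_d$, together with the $\zeta^k-1$ with $m_d>0$. Since $m_{d'}\ge m_d$ whenever $d'\mid d$, Fourier inversion on $\mathbb Z/d$ gives (b). This description also shows that $1\notin\mathcal P$.

(c) By (b), $\mathcal B\subset\mathcal P$. Only moduli $d\le6$ occur. For squarefree $d$, the Dirichlet characters of moduli dividing $d$ span all functions on $\mathbb Z/d$. This is clear for primes and follows in general from the Chinese remainder theorem. For $d=4$ one needs only to add the indicator of the class $2$. Hence $\mathcal P\subset\operatorname{span}(\mathcal B\cup\{1\})$. Since $1\notin\mathcal P$, the set $\mathcal B$ spans $\mathcal P$.

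The number of triples $(j,d,\chi)$ with $j<m_d$ is $\sum_i\sum_{d\mid a_i}|(\mathbb Z/d)^\times|=h$. One of them gives the constant function. There are $m_4$ repetitions, because the principal characters modulo $2$ and $4$ agree. So $|\mathcal B|\le h-1=\dim\mathcal P$, and $\mathcal B$ is a basis. ∎

## 4. Proof of Theorem A

Put $\tilde\alpha_i(x)=\alpha_i(x)+\delta_{i0}$. These coordinates identify $V$ with the hyperplane $\sum a_i\tilde\alpha_i=1$ in $\mathbb R^\Delta$. For each $k\geq 1$, the map $\lambda\mapsto(\alpha_i(\lambda)+k\delta_{i0})_i$ identifies $P$ with $\{t\in\mathbb Z^\Delta:\sum a_it_i=k\}$.

The fundamental alcove $\mathcal A$ is the set where all $\tilde\alpha_i$ are positive. Let $s_i$ be the reflection in the wall $\tilde\alpha_i=0$, and let $W_J=\langle s_i:i\in J\rangle$. This group is finite for $J\ne\Delta$. We use three standard facts [Hu, Ch. 4].

* The group $W_{\rm aff}=Q\rtimes W$ permutes the alcoves simply transitively.
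* Each of its orbits on $V$ meets $\overline{\mathcal A}$ exactly once.
* The stabilizer of $x\in\overline{\mathcal A}$ is $W_{J(x)}$, where $J(x)=\{i:\tilde\alpha_i(x)=0\}$.

Call $x$ *regular* if no root takes an integer value on it. For regular $x$, let $\sigma(x)\in W$ be the unique element with $x\in\sigma(x)\mathcal A+Q$. Then $\sigma(wx+\gamma)=w\sigma(x)$ for $w\in W$ and $\gamma\in Q$.

**Lemma 2.** *For regular $y$ and $k\ge1$,*
$$\sum_{x\in V/Q,\ kx\in y+P}\sigma(x)=f\,\sigma(y)\,S_k .$$

*Proof.* Every $x$ in the sum is regular. By equivariance we may assume $y\in\mathcal A$. The coefficient of $w$ on the left is the number of $\lambda\in P$ with $(\lambda+w^{-1}y)/k\in\mathcal A$. In coordinates, it is the number of $t\in\mathbb Z^\Delta$ with
$$\sum a_it_i=k,\qquad t_i+(w\alpha_i)(y)>0\quad\text{for all }i.$$
Since $y\in\mathcal A$, the number $(w\alpha_i)(y)$ lies in $(0,1)$ if $w\alpha_i>0$, and in $(-1,0)$ otherwise. The inequality thus says $t_i\ge0$ in the first case and $t_i\ge1$ in the second. There are $L(k-\operatorname{cdes}(w))$ solutions. ∎

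The sum in Lemma 2 has $fk^n$ terms. So $k^{-n}S_k$ is a probability measure, and $\sum_r\operatorname{Eul}(r)L(k-r)=fk^n$. This recovers a formula of [LP]:
$$\sum_r\operatorname{Eul}(r)z^r=f\,q(z)\sum_{k\ge1}k^nz^k=f\sum_{\tau\in\mathfrak S_n}z^{\operatorname{des}(\tau)+1}\prod_{i\in\Delta}\frac{1-z^{a_i}}{1-z}.\tag{5}$$
In particular $\operatorname{Eul}(r)>0$ for $1\le r\le h-1$, so the $\mathbf d_r$ are linearly independent.

**Part 1.** Fix $y\in\mathcal A$. Each class in $V/P$ has $f$ lifts to $V/Q$. So Lemma 2 gives
$$f^2S_{kl}=\sum_{\substack{y'\in V/Q\\ ly'\in y+P}}\ \sum_{\substack{x\in V/Q\\ kx\in y'+P}}\sigma(x)=\sum_{\substack{y'\in V/Q\\ ly'\in y+P}}f\,\sigma(y')\,S_k=f^2S_lS_k .$$
The elements $S_1,\dots,S_{h-1}$ are unitriangular in the $\mathbf d_r$. Hence the $S_k$ span $\mathcal E$, which is therefore a commutative algebra with identity $S_1=\mathbf d_1$.

Define a perfect pairing of $\mathcal P$ with $\mathcal E$ by $\langle p,\mathbf d_r\rangle=\hat p_r$. By (4), $\langle p,S_k\rangle=p(k)$. So $\langle p,S_bx\rangle=\langle T_bp,x\rangle$ holds for $x=S_k$, and hence for all $x\in\mathcal E$. Lemma 1(a) now gives
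$$S_b\,\mathbf d_{r'}=b^n\sum_rK_b(r,r')\,\mathbf d_r .$$

**Part 2.** Starting from $w$, the probability that $\operatorname{cdes}(wg^{-1})=r'$ is the coefficient of $w$ in $b^{-n}f\,\mathbf d_{r'}S_b$. By Part 1 this equals $K_b(\operatorname{cdes}(w),r')$.

**Part 3.** Let $\{e_p,\nu_j\}$ be the basis of $\mathcal E$ dual to $\mathcal B$. Then (2) holds, and it determines these elements because $\mathcal B$ is linearly independent. For $p\in\mathcal X$ and $j<m_4$ we have
$$p(kl)=p(k)p(l),\qquad \eta_j(kl)=\eta_j(k)\xi_j(l)+\xi_j(k)\eta_j(l).$$
Substitute (2) in $S_kS_l=S_{kl}$. The functions $p(k)p'(l)$ with $p,p'\in\mathcal B$ are linearly independent, so we may compare their coefficients. This gives $e_p^2=e_p$ and $e_{\xi_j}\nu_j=\nu_je_{\xi_j}=\nu_j$, and shows that all other products of basis elements vanish. Part 3 follows.

**Part 4.** Multiplying (2) by each basis element gives
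$$S_be_{\xi_j}=\xi_j(b)e_{\xi_j}+\eta_j(b)\nu_j,\qquad S_b\nu_j=\xi_j(b)\nu_j,$$
and $S_be_p=p(b)e_p$ for all other $p\in\mathcal X$. We have $\eta_j(b)\ne0$ exactly when $b\equiv2\pmod4$, and then $\xi_j(b)=0$. By Part 1 this is the Jordan decomposition of $K_b$. The statement about left eigenvectors is its dual. ∎

## 5. Proof of Theorem B

### Positivity

We use Solomon's theorem [So, Theorem 2]. For a finite Coxeter group $W_Z$ with generators indexed by $Z$, and for $D\subseteq Z$, the class function
$$\rho^Z_D=\sum_{I\subseteq D}(-1)^{|D\setminus I|}\operatorname{Ind}_{W_{Z\setminus I}}^{W_Z}1$$
is a character. These *ribbon characters* sum to the regular character of $W_Z$.

Let $O\subset V/P$ be the $W$-orbit of $u$. For $v\in O$, choose $w_v\in W$ with $w_vv=u$. Let $\varepsilon_i(v)\in[0,1)$ be the fractional part of $\alpha_i(v)$, and put
$$Z(v)=\{i\in\Delta:\varepsilon_i(v)=0\},\qquad c(v)=\sum_{i\in\Delta} a_i\varepsilon_i(v).$$
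The number $c(v)$ is an integer because $\sum a_i\alpha_i=0$. Since $v\ne0$ in $V/P$, we have $Z(v)\neq\Delta$, and so
$$1\le c(v)\le c(v)+a(Z(v))<h.$$

The finite group $W_{Z(v)}$ embeds in $\widetilde W=W_{\rm aff}/MQ$ and fixes $v\in V/P$. As $G_u$ is the stabilizer of $u\in V/P$ in $\widetilde W$, conjugation by $w_v$ embeds $W_{Z(v)}$ in $G_u$. Inducing along these embeddings, we claim that
$$\phi_r^u=\sum_{v\in O}\ \sum_{\substack{D\subseteq Z(v)\\ c(v)+a(D)=r}}\operatorname{Ind}_{W_{Z(v)}}^{G_u}\rho_D^{Z(v)}.\tag{6}$$

The map $x\mapsto kx$ from $V/MQ$ to $V/P$ is $\widetilde W$-equivariant, and $X^u_k$ is its fibre over $u$. So the $G_u$-orbits on $X_k^u$ correspond to the points $x\in\overline{\mathcal A}$ for which $v=kx+P$ lies in $O$. The orbit corresponding to $x$ contains $w_vx$, whose stabilizer is $w_vW_{J(x)}w_v^{-1}$.

For fixed $v$, these points $x$ are given by
$$k\tilde\alpha_i(x)=\varepsilon_i(v)+t_i,\qquad t_i\in\mathbb Z_{\ge0},\qquad c(v)+\sum a_it_i=k.$$
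Here $J(x)=Z(v)\setminus I$, where $I=\{i\in Z(v):t_i>0\}$. Summing over all $t$ gives
$$q(z)\sum_{k\ge1}\pi^u_kz^k=\sum_{v\in O}\ \sum_{I\subseteq Z(v)}z^{c(v)+a(I)}\prod_{i\in Z(v)\setminus I}(1-z^{a_i})\;\operatorname{Ind}_{W_{Z(v)\setminus I}}^{G_u}1 .$$
Expanding the products proves (6).

Formula (6) and Solomon's theorem give positivity, the range of $r$, and the value of $\sum_r\phi^u_r$. The degrees follow from $|X_k^u|=fM^nk^n$ and (5). This proves Part 1. It also shows that $k\mapsto\pi_k^u(g)$ lies in $\mathcal P$, and that its vector (1) is $\phi^u(g)$.

### Character values

For $w\in W$ and $y\in V$, write $\bar y$ for the class of $y$ in $V/(P+V^w)$. For nonempty $I\subseteq\Delta$, put
$$F_I=\{x:\tilde\alpha_i(x)=0\text{ for all }i\notin I\}.$$
This is an affine space of dimension $|I|-1$.

**Lemma 3.** *Let $\tilde g\in W_{\rm aff}$ have linear part $w$ and a fixed point $y$, and put $j=\dim V^w$. The fixed space of $\tilde g$ is $W_{\rm aff}$-conjugate to some $F_I$. For any such $I$, the class $\bar y$ has order $d=\gcd(a_i:i\in I)$. In particular, $d\mid N$ and $j<m_d$.*

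*Proof.* Let $F=y+V^w$ be the fixed space. Choose $x\in F$ that lies only on those reflecting hyperplanes which contain $F$. Conjugation does not change the order of $\bar y$, so we may assume $x\in\overline{\mathcal A}$. Put $I=\Delta\setminus J(x)$. Then $\tilde g\in W_{J(x)}$, so $F_I\subseteq F$. The choice of $x$ gives $F\subseteq F_I$.

Now suppose $F=F_I$ and $k\ge1$. Then $k\bar y=0$ exactly when $kF_I$ meets $P$. In coordinates, this says that $\sum_{i\in I}a_it_i=k$ has an integer solution, which means $d\mid k$. Finally, $j+1=|I|\le m_d$. ∎

Let $g\in G_u$ have linear part $w$, and put $j=\dim V^w$. The fixed set of $g$ in $V/MQ$ has finitely many components, each a translate of $V^w/MQ^w$. A component $Y$ has a well-defined class $\bar y_Y\in V/(P+V^w)$. A lift to $V$ of a point of $Y$ is fixed by some lift of $g$, so Lemma 3 applies to $\bar y_Y$.

Take such a lift $y$. The condition $k(y+v)\in u+P$ has a solution $v\in V^w$ exactly when $k\bar y_Y=\bar u$. The solutions then form a coset of $k^{-1}P^w$. Therefore
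$$\pi_k^u(g)=k^jM^j\,[P^w:Q^w]\cdot\#\{Y:k\bar y_Y=\bar u\}.\tag{7}$$

**Part 2.** By Lemma 3, $N\bar y_Y=0$. So the last factor in (7) is unchanged when $k$ is replaced by $bk$ with $b\equiv1\pmod N$.

If $M=1$, then $g=w$ and the fixed set is a group. The map $Y\mapsto\bar y_Y$ is then a homomorphism on its group of components, and its image has exponent dividing $N$. Multiplication by any $b$ prime to $N$ permutes that image, so the last factor is again unchanged.

In both cases $\pi^u_{bk}(g)=b^j\pi^u_k(g)$, and Lemma 1(a) proves Part 2.

**Part 3.** Suppose $N\mid M$, and let $y,y'\in V$ represent two fixed points of $g$. Then $y''=(y-y')/M$ satisfies $(w-1)y''\in Q$. So $y''$ is fixed by an element of $W_{\rm aff}$ with linear part $w$. Lemma 3 gives $\bar y-\bar y'=M\bar y''=0$.

Thus all components have the same class $\bar y$, of some order $d$ with $j<m_d$. The equation $k\bar y=\bar u$ holds either for no $k$ or on one residue class $s$ modulo $d$. The case $(j,s)=(0,0)$ would force $u\in P$. By (7), the function $k\mapsto\pi_k^u(g)$ is zero or a positive integer multiple of an admissible $p_{j,d,s}$.

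Conversely, let $(j,d,s)$ be admissible. By the table of marks, $d$ is itself a mark. So there is a set $I$ of $j+1$ nodes with $\gcd(a_i:i\in I)=d$. Let $\tilde g=\prod_{i\notin I}s_i$, in any order, and let $w$ be its linear part. The roots $\alpha_i$ with $i\notin I$ are linearly independent, so the fixed space of $\tilde g$ is exactly $F_I$.

Let $y$ be a vertex of $\overline{\mathcal A}$ in $F_I$. Then $y\in N^{-1}P$, $wy-y\in Q$, and $\bar y$ has order $d$. Choose $u$ as follows.

* If $s\ne0$, represent $s$ by an integer and put $u=sy$.
* If $s=0$, then $j\ge1$. Put $u=\lambda/\max(M,2)$, where $\lambda$ is a primitive vector of $P^w$.

In both cases $u\notin P$, $w\in W_u$ and $\bar u=s\bar y$. So the image of $\tilde g$ in $G_u$ realizes $(j,d,s)$. The columns span $\mathbb C^{h-1}$ by Lemma 1(b). ∎

When $M\ge2$, the points $u$ just chosen lie in $M^{-1}P$. We use this next.

## 6. Proof of Theorem C

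Take $M=\max(N,2)$ and $U=M^{-1}P/P$. The functions $\omega_u(\beta)=\exp(2\pi\sqrt{-1}\,\beta(u))$, for $u\in U$, are all the irreducible characters of $R/MR$. The character $\omega_u$ is $W_u$-invariant, so $\omega_u\phi_r^u$ is a character of $(R/MR)\rtimes G_u$ for $u\neq 0$. Define
$$\Psi_r=\sum_{u\in(U\setminus0)/W}\operatorname{Ind}_{(R/MR)\rtimes G_u}^{\Gamma}\ \omega_u\phi_r^u .\tag{8}$$

Each $w'\in W$ maps $X_k^u$ onto $X_k^{w'u}$, so $\phi_r^{w'u}(w'gw'^{-1})=\phi_r^u(g)$. For $\beta\in R/MR$ and $g\in\widetilde W$, the formula for induced characters therefore reads
$$\Psi_r(\beta g)=\sum_{u\in U\setminus0,\ g\in G_u}\omega_u(\beta)\,\phi_r^u(g).$$

Fix $g$. By Fourier inversion in $\beta$, the columns $(\Psi_r(\beta g))_r$ span the same space as the columns $\phi^u(g)$ in this sum. By Theorem B(3) and the remark after its proof, the columns with $\ell=t$ span the same space as the admissible vectors $\hat p_{n-t,d,s}$.

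For $b\equiv1\pmod N$, these vectors are left eigenvectors with eigenvalue $b^{-t}$, by Lemma 1(a). As $t$ varies they span $\mathbb C^{h-1}$, so for each $t$ they span the whole eigenspace. The table thus has rank $h-1$, which gives linear independence. ∎

## 7. The Weyl group itself

Taking $M=1$ and inducing the $\phi_r^u$ to $W$ gives genuine characters of $W$ that satisfy the eigenvector equation of Theorem B(2). There is also a canonical family, attached to $u=0$, which is positive away from the exterior powers of $V$.

Let $\pi_k$ be the permutation character of $W$ on $P/kQ$. Let $\delta(w)=\det(1-w)$, the virtual character of $\sum_t(-1)^t\Lambda^tV$. Define virtual characters $\psi_r$ by
$$\sum_r\psi_rz^r=q(z)\sum_{k\ge1}(\pi_k-\delta)z^k.$$

**Proposition 4.** *The $\psi_r$ vanish unless $1\le r\le h-1$, have degrees $\operatorname{Eul}(r)$, and sum to the regular character of $W$. For $b$ prime to $N$,*
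$$\psi(w)K_b=b^{-\ell(w)}\psi(w).$$
*Every irreducible character not occurring in $\Lambda V$ has nonnegative multiplicity in each $\psi_r$. If $n\ge2$, the trivial character has negative multiplicity in some $\psi_r$.*

*Proof.* Formula (7) also holds for $u=0$ and $M=1$. It writes $\pi_k(w)$ as a sum of multiples of $k^j\mathbf 1[d\mid k]$ with $j<m_d$. If $j\ge1$, then $\delta(w)=0$. If $j=0$, then $\delta(w)$ is the number of fixed points of $w$ on $V/Q$, so $\pi_k(w)-\delta(w)$ is a sum of functions $\mathbf 1[d\mid k]-1$. In both cases $k\mapsto\pi_k(w)-\delta(w)$ lies in $\mathcal P$.

The degrees and the eigenvector equation now follow as in Section 5. For $w\ne1$, the series $\sum_k(\pi_k(w)-\delta(w))z^k$ has a pole of order at most $n$ at $z=1$, where $q$ vanishes to order $n+1$. So $\sum_r\psi_r(w)=0$, and the sum is the regular character.

The orbit count of Section 5 gives
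$$q(z)\sum_{k\ge1}\pi_kz^k=\sum_{\emptyset\ne D\subseteq\Delta}z^{a(D)}\tilde\rho_D,\qquad \tilde\rho_D=\sum_{\emptyset\ne I\subseteq D}(-1)^{|D\setminus I|}\operatorname{Ind}_{W_{\Delta\setminus I}}^W1 .$$
Let $\Sigma_D\subset V$ be the subcomplex of the affine Coxeter complex spanned by the vertices with types in $D$. By the Hopf trace formula, $(-1)^{|D|-1}\tilde\rho_D$ is the equivariant Euler characteristic of $\Sigma_D/Q$. In type $A$ this interpretation is due to Adin, Reiner and Roichman [ARR].

By Björner's shelling theorem [Bj], $\Sigma_D$ is $(|D|-2)$-connected. Since $V$ is contractible and $Q$ acts freely, the inclusion $\Sigma_D/Q\to V/Q$ is $(|D|-1)$-connected. So $H_t(\Sigma_D/Q;\mathbb R)\cong\Lambda^tV$ for $t\le|D|-2$. Hence $\tilde\rho_D$ differs from the genuine character of $H_{|D|-1}(\Sigma_D/Q;\mathbb R)$ only by exterior powers. The correction $\delta$ also involves only exterior powers. This proves the positivity statement.

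Finally, $\langle\pi_k,1\rangle=L(k)$. Also $\langle\delta,1\rangle=1$, because $\Lambda^tV$ has no $W$-invariants for $t\geq1$. So
$$\sum_r\langle\psi_r,1\rangle z^r=1-\frac{q(z)}{1-z}.$$
For $n\ge2$ this nonconstant polynomial has derivative zero at $z=1$, so it has a negative coefficient. ∎

## 8. Examples

### Type $A_n$: the Diaconis–Fulman theorem

Here $W=\mathfrak S_{n+1}$, $f=h=n+1$, $N=1$ and $\mathcal X=\{k,k^2,\dots,k^n\}$. By (2), the $r$-th coordinate of $e_{k^j}$ is the coefficient of $k^j$ in $L(k-r)=\binom{k+n-r}{n}$. This is the value of the $j$-th Eulerian idempotent of $\mathfrak S_n$ on permutations with $r-1$ descents. So Theorem A(4) gives the right eigenvectors of [DF1].

Take $M=1$, and let $u$ be an irrational multiple of the last fundamental coweight. Then $W_u=\mathfrak S_n$, and this group permutes the basis $e_i-e_{n+1}$ of $Q$. The fixed set of $w\in\mathfrak S_n$ on $V/Q$ is therefore connected, and its dimension is the number $\operatorname{cyc}(w)$ of cycles of $w$. That coweight is fixed by $w$ and generates $P/Q$. Hence $\bar u=0$ and $[P^w:Q^w]=n+1$, and (7) gives
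$$\pi_k^u(w)=(n+1)\,k^{\operatorname{cyc}(w)}.$$

The classical Foulkes characters, in the notation of [DF1], satisfy $k^{\operatorname{cyc}}=\sum_r\binom{k+n-r}{n}\chi^{n,n-r}$ [KT]. So $\phi_r^u=(n+1)\chi^{n,n-r}$. Theorem B(2) is then the left eigenvector theorem of [DF1], in every base.

### Type $B_n$: a square table for $W(D_n)$

The linear form is $X_1+2X_2+\dots+2X_n$. Here $P=\mathbb Z^n$, and $Q$ is the sublattice of vectors with even sum. Take $M=1$ and $u=(\frac12,\dots,\frac12)$, so that $W_u=W$.

Let $w\in W(D_n)\subset W$ have $j$ positive cycles. On $(\mathbb Z+\frac12)^n/k\mathbb Z^n$ it has $k^j$ fixed points if it has no negative cycle. Otherwise it has $k^j\mathbf 1[k\text{ odd}]$ fixed points.

Both lifts of each fixed point $x$ to $X_k^u\cong(\mathbb Z+\frac12)^n/kQ$ are fixed. For odd $k$, this holds because $wx-x$ has even sum. For even $k$, an element with a fixed point is $W$-conjugate to a permutation, and for a permutation that sum is zero.

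So the $\frac12\phi_r^u$ restrict to virtual characters of $W(D_n)$ with nonnegative multiplicities, that is, to characters. Their table has $2n-1$ distinct columns, namely the $\hat p$ with $p\in\mathcal X$. **This square table diagonalizes $K_b$ in every base.**

Since $(1+z)^2q(z)=(1-z^2)^{n+1}$, we also get
$$\tfrac12\big(\phi^u_{2r-1}+2\phi^u_{2r}+\phi^u_{2r+1}\big)(w)=\sum_{t=0}^r(-1)^t\binom{n+1}{t}(2r-2t+1)^j .$$
The right side is the hyperoctahedral Foulkes table of [M1, DF2]. That table is thus obtained from ours by combining adjacent rows.

### Type $G_2$

The linear form is $2X_1+3X_2$. Let $\chi_2$ and $\chi_3$ be the principal characters modulo $2$ and $3$, and let $\chi_{-3}$ be the other character modulo $3$.

| $p$ | eigenvalue of $K_b$ | left eigenvector $\hat p$ | right eigenvector $12e_p$ |
|---|---|---|---|
| $k^2$ | $1$ | $(1,3,4,3,1)$ | $(1,1,1,1,1)$ |
| $k$ | $1/b$ | $(1,1,0,-1,-1)$ | $(4,2,0,-2,-4)$ |
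| $\chi_2$ | $\chi_2(b)/b^2$ | $(1,-1,0,-1,1)$ | $(3,-3,3,-3,3)$ |
| $\chi_3$ | $\chi_3(b)/b^2$ | $(1,0,-2,0,1)$ | $(2,2,-4,2,2)$ |
| $\chi_{-3}$ | $\chi_{-3}(b)/b^2$ | $(1,-2,0,2,-1)$ | $(2,-2,0,2,-2)$ |

Take $M=1$, and let $u$ be the alcove vertex with mark $3$. Then $W_u\cong\mathfrak S_3$. The Foulkes columns at the identity, a transposition and a 3-cycle are the first, second and fourth left eigenvectors.
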